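# The I–C and I–Love–Q Relations of Neutron Stars in Aether Scalar-Tensor Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aether Scalar-Tensor theory (AeST) is a relativistic theory of modified Newtonian dynamics. Reyes and Sakstein obtained numerical relations between the moment of inertia and the compactness of its neutron stars, and left the I–Love–Q relations open. We derive these relations analytically, for arbitrary allowed couplings. Each static star maps exactly to a general-relativistic star with a transformed equation of state. The map fixes all electric Love numbers and, for stars without light rings, bounds the moment of inertia on both sides. We reduce the spin-induced quadrupole moment to one explicit integral. For incompressible stars we give the $I$–$C$, $I$–Love and $Q$–Love relations through third post-Newtonian order. We also show that the quantity previously identified as the moment of inertia is $G/G_N$ times the physical one, where $G$ and $G_N$ are the bare and measured gravitational constants. Once this factor is removed, the leading deviation from general relativity is an increase for every equation of state.

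## I. Introduction

The motions of stars and gas in galaxies require either dark matter or a change to gravity at low accelerations, such as modified Newtonian dynamics (MOND). AeST [1] is a relativistic theory with a MOND limit that also fits the cosmic microwave background. Its extra fields remain active at high accelerations, so neutron stars can probe it. The unknown nuclear equation of state (EOS) can largely be eliminated from such tests by using the nearly universal relations among the compactness $C$, the moment of inertia $I$, the tidal deformability $\Lambda$ and the quadrupole moment $Q$ [2,3].

Reyes and Sakstein constructed static AeST stars [4] and then added rotation at first order [5]. They fitted $I$–$C$ relations for $0.1<K_B<0.3$ and $10<\lambda_s<10^3$, and reported moments of inertia below those of general relativity (GR). They identified the I–Love–Q relations as the main missing ingredient for a test.

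The closest other work concerns Einstein-aether theory, whose static stars were found by Eling and Jacobson [6], and khronometric gravity. The I–Love–Q relations of these theories were studied in Refs. [7,8], for an acceleration coupling $c_a\lesssim10^{-5}$ or $c_a\to0$, where they are indistinguishable from those of GR. The models of Ref. [5] turn out to have $c_a$ between 0.1 and 0.45. In GR, Chan, Chan and Leung [9] derived the $I$–$C$ and $I$–Love series for incompressible stars, and found that the latter describes realistic stars to within 2%.

Here we determine $I$, $\Lambda$ and $Q$ in AeST without expanding in the couplings. Equations (18), (21), (22) and (23) hold for a general barotropic EOS and involve no weak-field expansion. Equations (24)–(27) are the explicit relations.

Section II recalls the theory. Section III derives and solves the stellar equations, and Section IV discusses the consequences. The Appendix contains the series calculation.

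## II. Review of Aether Scalar-Tensor Theory

The fields are a metric, a unit timelike vector $A^\mu$ and a scalar $\phi$. As in Refs. [4,5], we take the high-acceleration limit and neglect the megaparsec-scale mass term and the cosmological time dependence of $\phi$. The action is

$$
\int\frac{\sqrt{-g}\,d^4x}{16\pi G}\Big[R-\frac{K_B}{2}F_{\mu\nu}F^{\mu\nu}+(2-K_B)\big(2a^\mu\nabla_\mu\phi-(1+\lambda_s)\mathcal Y\big)\Big]+S_{\rm m}[g],\tag{1}
$$

where $F=dA$, $a_\mu=A^\nu\nabla_\nu A_\mu$ and $\mathcal Y=(g^{\mu\nu}+A^\mu A^\nu)\nabla_\mu\phi\nabla_\nu\phi$. The allowed couplings are $0<K_B<2$ and $\lambda_s>0$. The measured Newton constant is $G_N=G(1+\lambda_s^{-1})/(1-K_B/2)$ [1].

We set $G_N=1$ and define

$$
c_a=\frac{2+\lambda_sK_B}{1+\lambda_s},\qquad \beta=\frac{c_a}{2},\qquad G=1-\beta\equiv\kappa^2,\qquad \tau=\frac{c_a^2G}{K_B}.\tag{2}
$$

Thus $0<\beta,\kappa<1$. For a star of mass $M$, areal radius $R$ and angular momentum $J$, the dimensionless observables are $C=M/R$, $\bar I=I/M^3$, $\bar Q=QM/J^2$ and $\Lambda$.

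## III. Slowly Rotating and Tidally Deformed Neutron Stars

We study the branch of Refs. [4,5], in which the aether of the nonrotating star points along the timelike Killing vector. The rotating configurations are stationary, axisymmetric, and invariant under $(t,\varphi,A)\to(-t,-\varphi,-A)$. These are symmetries of (1), so we may impose them in the action. The general invariant fields are

$$
ds^2=-e^{2\nu}dt^2+e^{-2\nu}\big[\gamma_{AB}dx^Adx^B+\gamma_{\varphi\varphi}(d\varphi-w\,dt)^2\big],\qquad A=-\cosh\psi\,e^0+\sinh\psi\,e^3 .\tag{3}
$$

Here $x^A$ are meridional coordinates, $e^0=e^\nu dt$, $e^3=e^{\nu+\sigma}(d\varphi-w\,dt)$ and $e^{2\sigma}=e^{-4\nu}\gamma_{\varphi\varphi}$. Norms and Laplacians below refer to the three-metric $\gamma$.

The star is a barotropic fluid of finite radius, rotating rigidly with angular velocity $\Omega$. Its energy density $\rho\ge0$ is a nondecreasing, piecewise smooth function of the pressure $p$. The fluid Lagrangian is $p(h)$, where

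$$
h=\int_0^p\frac{dp}{\rho+p}=\nu_s-\nu-\tfrac12\ln(1-e^{2\sigma}\omega^2),\qquad \omega=\Omega-w,
$$

and $\nu_s$ is a constant.

Taking the exterior derivative of $A$ gives $F_{\mu\nu}F^{\mu\nu}=2e^{2\nu}(|\mathbf B|^2-|\mathbf a|^2)$, with

$$
\begin{aligned}
\mathbf a&=\nabla\nu-\sinh^2\!\psi\,\nabla\sigma+\sinh\psi\cosh\psi\,e^\sigma\nabla w,\\
\mathbf B&=\nabla\psi+\sinh\psi\cosh\psi\,\nabla\sigma-\sinh^2\!\psi\,e^\sigma\nabla w .
\end{aligned}
$$

Put $f=(1+\lambda_s)\phi-\nu$ and complete the square in the scalar terms. Up to a divergence, the action per unit time is $\int\sqrt\gamma\,L/16\pi G$, where

$$
\begin{aligned}
L={}&R[\gamma]-2|\nabla\nu|^2+\tfrac12e^{2\sigma}|\nabla w|^2+c_a|\mathbf a|^2-K_B|\mathbf B|^2+16\pi Ge^{-2\nu}p\\
&-(c_a-K_B)\,|\mathbf a-\nabla\nu-\nabla f|^2 .
\end{aligned}\tag{4}
$$

The scalar equation is $\nabla^2f=\nabla\cdot(\mathbf a-\nabla\nu)$. Since $w$ and $\psi$ are $O(\Omega)$, its source is $O(\Omega^2)$. A regular solution tending to a constant therefore has $\nabla f=O(\Omega^2)$. The last term of (4) is then $O(\Omega^4)$, and it does not affect the metric or aether equations through $O(\Omega^2)$.

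To this order, the metric and aether are those of Einstein-aether theory with acceleration coupling $c_a$, twist coupling $c_\omega=2K_B$ and no shear coupling. With $S=e^\sigma\psi$, the Lagrangian is $L_0+L_2$, where

$$
L_0=R[\gamma]-2G|\nabla\nu|^2+16\pi Ge^{-2\nu}p(\nu_s-\nu),\tag{5}
$$

$$
\begin{aligned}
L_2={}&\tfrac12e^{2\sigma}|\nabla w|^2+8\pi Ge^{2\sigma-2\nu}(\rho+p)\omega^2+2c_aS\,\nabla\nu\cdot\nabla w\\
&-e^{-2\sigma}\big(K_B|\nabla S|^2+2c_aS^2\,\nabla\nu\cdot\nabla\sigma\big).
\end{aligned}\tag{6}
$$

For static fields, with or without axisymmetry, the exact Lagrangian is $L_0-(c_a-K_B)|\nabla f|^2$. Hence $f$ also decouples from linear static tides.

### A. Background Equations and a Map to General Relativity

Varying (5) gives

$$
\nabla^2\nu=4\pi e^{-2\nu}(\rho+3p),\qquad R_{ij}[\gamma]=2G\,\partial_i\nu\,\partial_j\nu-16\pi Ge^{-2\nu}p\,\gamma_{ij}.\tag{7}
$$

GR is the case $G=1$. Keep $\gamma$ fixed and define

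$$
\nu_*=\kappa\nu,\qquad p_*=\kappa^2e^{-2(1-\kappa)\nu}p,\qquad \rho_*=\kappa e^{-2(1-\kappa)\nu}\big[\rho+3(1-\kappa)p\big].\tag{8}
$$

Then $L_0=R[\gamma]-2|\nabla\nu_*|^2+16\pi e^{-2\nu_*}p_*$. With $h_*=\kappa h$ we also have $dp_*/dh_*=\rho_*+p_*$. *Every solution of (7) therefore corresponds to a static GR fluid solution*, which we call its dual. The dual EOS is

$$
p_*(h_*)\propto e^{2(1-\kappa)h_*/\kappa}\,p(h_*/\kappa).\tag{9}
$$

The constant of proportionality only sets the unit of length. For dimensionless observables, a whole AeST sequence thus maps to the GR sequence of a single EOS.

For a spherical star, write $\gamma=dx^2+b(x)^2(d\theta^2+\sin^2\theta\,d\varphi^2)$. The areal radius is $r=be^{-\nu}$. With a prime denoting $d/dx$, Eq. (7) becomes

$$
(b^2\nu')'=4\pi b^2e^{-2\nu}(\rho+3p),\qquad b'^2=1+Gb^2\big(\nu'^2+8\pi e^{-2\nu}p\big).\tag{10}
$$

In particular, $\nu'>0$ for $x>0$. Outside the star, $\nu'=M/b^2$ and $b=\kappa M/\sinh(-\kappa\nu)$, which is the solution of Ref. [6].

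Let the subscript $s$ denote the surface, and put $u=-\nu_s$ and $z=M/b_s$. Then

$$
z=\frac{\sinh\kappa u}{\kappa},\qquad C=ze^{-u},\qquad M_*=\kappa M,\qquad C_*=\tfrac12(1-e^{-2\kappa u}).\tag{11}
$$

### B. First-Order Equations and the Moment of Inertia

Rigid rotation sources the axial dipole, $w=w(x)$ and $S=s(x)\sin^2\theta$. Integration over angles gives $\int\sqrt\gamma L_2=8\pi\mathcal F/3$, with

$$
\mathcal F[w,s]=\int_0^\infty\!\Big[\tfrac12r^4w'^2+\tfrac12D\omega^2+2c_ab^2\nu'sw'-e^{4\nu}\Big(K_Bs'^2+\frac{2Us^2}{b^2}\Big)\Big]dx,\tag{12}
$$

$$
D=16\pi Ge^{-2\nu}(\rho+p)r^4,\qquad U=K_B+c_ab^2\nu'\sigma',\qquad \sigma'=b'/b-2\nu'.
$$

The field equations are

$$
j'=D\omega,\qquad j\equiv r^4\omega'-2c_ab^2\nu's,\tag{13}
$$

$$
K_B(e^{4\nu}s')'-\frac{2Ue^{4\nu}}{b^2}s=-c_ab^2\nu'w'.\tag{14}
$$

For rotating stars we assume $U>0$. Circular photon orbits are the zeros of $\sigma'$, so this holds at all couplings for every star without a light ring.

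*Existence and uniqueness.* Pair (13) and (14) with test functions $\tilde w$ and $\tilde s$, reversing the sign of the $s$ variation. The resulting bilinear form is

$$
\int\Big[r^4w'\tilde w'+Dw\tilde w+2c_ab^2\nu'(s\tilde w'-\tilde sw')+2e^{4\nu}\Big(K_Bs'\tilde s'+\frac{2Us\tilde s}{b^2}\Big)\Big]dx,
$$

and the source is $\Omega\int D\tilde w\,dx$. Use the squared norm $\int(x^4w'^2+s'^2+s^2/x^2)dx$, with $w(\infty)=0$.

The form and the source are bounded, by Hardy's inequality and the boundedness of $x\nu'$. The form is coercive, because the cross term vanishes on the diagonal and $U$ is continuous, positive and tends to $K_B$ at both ends. The Lax–Milgram theorem gives exactly one solution. Its finite norm excludes the singular central modes and the mode $s\sim r^2$ at infinity.

*Angular momentum.* The angular momentum of the fluid is

$$
J=\int T^t{}_\varphi\sqrt{-g}\,d^3x=\frac{8\pi}{3}\int e^{-2\nu}(\rho+p)r^4\omega\,dx=\frac{j(\infty)}{6G}.\tag{15}
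$$

At large $r$, Eqs. (13) and (14) therefore give

$$
w=\frac{2GJ}{r^3}+O(r^{-4}),\qquad s=\frac{s_1}{r}+\Big[\Big(2+\frac{c_a}{2K_B}\Big)s_1+\frac{3c_aGJ}{2K_B}\Big]\frac{M}{r^2}+\dots\tag{16}
$$

The expansion of $s$ agrees with Eq. (34) of Ref. [7], whose aether variable is $-s$.

Frame dragging is thus governed by the bare constant $G$. Reference [5] reads off the angular momentum from $w\simeq2G_NJ/r^3$. The quantity $I_{\rm RS}$ defined there is related to $I=J/\Omega$ by

$$
I_{\rm RS}=(1-\beta)\,I .\tag{17}
$$

By (15), it is $I$ that reduces to $(8\pi/3)\int\rho r^4dr$ for a Newtonian body.

*Bounds.* Let $u_c=-\nu(0)$ and $\Theta=\sup_x(c_a^2b^2\nu'^2/U)$. Let $w_*$ and $I_*$ be the frame dragging and moment of inertia of the dual star in GR. Put $r_*=be^{-\kappa\nu}$ and $\alpha_*=\int r_*^4w_*'^2dx/(6I_*\Omega^2)$. We claim that

$$
\min\big\{\kappa^{-1},\,e^{4(1-\kappa)u}\big\}\;\le\;\frac{\bar I}{\kappa^2\bar I_*}\;\le\;e^{4(1-\kappa)u_c}\Big[1+\alpha_*\Big(\frac{1+\Theta}{\kappa}-1\Big)\Big].\tag{18}
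$$

To prove this, note that $\mathcal F$ is homogeneous of degree two in $(w,s,\Omega)$. At the solution it equals $\tfrac12\Omega\int D\omega\,dx=3\kappa^2I\Omega^2$. In the same way,

$$
3I_*\Omega^2=\min_w\tfrac12\int(r_*^4w'^2+D_*\omega^2)\,dx,\qquad D_*=16\pi e^{-2\nu_*}(\rho_*+p_*)r_*^4,
$$

so $0<\alpha_*<1$. With $W=e^{-4(1-\kappa)\nu}$, Eq. (8) gives

$$
r^4=Wr_*^4,\qquad D=\kappa WD_*\Big[1+\frac{2(1-\kappa)p}{\rho+p}\Big]^{-1}.
$$

We have $1\le W\le e^{4(1-\kappa)u_c}$. Because $\rho+p$ increases with $h$, we also have $p\le(\rho+p)h$. Inside the star $W=e^{4(1-\kappa)(u+h)}$, so

$$
e^{4(1-\kappa)u}\le D/(\kappa D_*)\le e^{4(1-\kappa)u_c}.
$$

The functional $\mathcal F$ is convex in $w$ and concave in $s$. The solution therefore satisfies

$$
\mathcal F[w,0]\le\mathcal F[w,s]\le\mathcal F[w_*,s].
$$

The first inequality and the coefficient estimates give the lower bound on $\kappa I/I_*$. In the second, drop the $s'^2$ term and maximize pointwise over $s$. The terms containing $s$ then contribute at most $\tfrac12\Theta r^4w_*'^2$, which gives the upper bound. Finally, $M_*=\kappa M$ implies $\kappa I/I_*=\bar I/(\kappa^2\bar I_*)$. This proves (18).

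### C. Tidal Equations and Love Numbers

Consider a static tide with $\ell\ge2$ in Regge–Wheeler gauge. The trace-free angular part of (7) forces $\delta\gamma_{xx}=0$. What remains is $\delta\nu=H(x)P_\ell$ and $\delta\ln b=k(x)P_\ell$.

Write $H=\nu'\xi$. The $x\theta$ and $xx$ Einstein equations for $\gamma$ are

$$
k'=-2G\nu'H,\qquad \frac{2b'}{b}k'-\frac{(\ell-1)(\ell+2)}{b^2}k=2G\Big[\nu'H'-\frac{(b^2\nu')'}{b^2}H\Big].
$$

They are equivalent to

$$
k=-\frac{2Gb^2\nu'^2\xi'}{(\ell-1)(\ell+2)},\qquad (b^2\nu'^2\xi')'=(\ell-1)(\ell+2)\,\nu'^2\xi .\tag{19}
$$

This is a relativistic Clairaut equation; related GR formulations appear in Ref. [10]. It does not contain the sound speed, and $\xi$ and $\xi'$ are continuous across density jumps.

The regular solution starts as $\xi\propto x^{\ell-1}$. By (19) it stays positive and increasing, so no nonzero solution is both regular and decaying.

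For $\ell=2$, the exterior identity $(bb')'=1$ shows that $H=b^2$ is a solution. Reduction of order supplies the second. We normalize the regular solution so that, outside the star,

$$
H=b^2\Big(1+15\Lambda M^5\int_x^\infty\frac{dx}{b^6}\Big).\tag{20}
$$

Here $b^2=X^2-\kappa^2M^2$, with $X=x-\text{const}$. The two terms are proportional to $P_2^2(X/\kappa M)$ and $Q_2^2(X/\kappa M)$. We thus separate tide from response by the convention that is standard in GR [11].

Set $\eta=b\xi'/\xi$, so that $\eta(0)=1$. Matching $\eta$ at the surface yields

$$
\Lambda=\frac{1}{3z^5}\,\frac{\Delta}{5-T\Delta},\qquad \Delta=4\sqrt{1+Gz^2}-\eta_s,\qquad T=5\int_0^1\frac{y^4\,dy}{\sqrt{1+Gz^2y^2}} .\tag{21}
$$

The denominator cannot vanish, since $5-T\Delta=5b_s^2/H_s>0$.

The map (8) also applies to the deformed star. It multiplies $H$ by $\kappa$ and leaves $\gamma$ unchanged. The ratio of response to tide is therefore the same in the two theories. Dividing it by the appropriate power of each mass gives, for every $\ell\ge2$,

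$$
\Lambda_\ell=\kappa^{2\ell+1}\Lambda_{\ell*}.\tag{22}
$$

Equations (11) and (22) convert the GR Love–$C$ curve of the EOS (9) exactly into the AeST curve. Together with (18), they confine the $I$–$C$ and $I$–Love curves to explicit bands.

### D. Second-Order Equations and the Quadrupole Moment

At order $\Omega^2$, the sources obtained from $L_2$ have $\ell=0$ and $\ell=2$. In Hartle's gauge [12], the quadrupolar fields are

$$
\delta\nu=H_2P_2,\qquad \delta\gamma_{xx}=2n_2P_2,\qquad \delta\ln b=k_2P_2 .
$$

By Section III C, the regular decaying solution is unique.

Equation (16) shows that the sources fall off as $x^{-6}$ in an orthonormal frame. The $\nu$ equation then gives $H_2=Q/x^3+O(x^{-4})$. This defines $Q$, which is positive for an oblate star. The trace-free angular and $x\theta$ equations give $n_2,k_2=O(x^{-4})$.

We can find $Q$ without solving for these fields. The linearization of (7) comes from an action, so it is formally self-adjoint, and it annihilates the tidal solution $(H,k)$ normalized by (20). Pair the second-order equations with that solution and integrate by parts. The result is

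$$
\lim_{x\to\infty}\frac{16\pi G}{5}\,b^2(HH_2'-H_2H')+\delta_T\!\int\!\sqrt\gamma\,L_2=0,
$$

where $\delta_T$ is the tidal variation at fixed $w$ and $S$.

The other surface terms vanish. They have the forms $b^2\nu'kH_2$, $b^2\nu'Hk_2$, $bkk_2$, $b^2k'k_2$ and $b^2kk_2'$, or the same with $n_2$ in place of $k_2$. All are $O(x^{-2})$, because $H=O(x^2)$ and $k=O(x)$. Hence

$$
16\pi GQ=\delta_T\int\sqrt\gamma\,L_2 .
$$

To evaluate this, use $\delta_T\ln\sqrt\gamma=-\delta_T\ln\gamma^{\theta\theta}=2kP_2$ and $\delta_T\sigma=(k-2H)P_2$. Since $D/b^4$ is a function of $\nu$ alone,

$$
\delta_TD=\big[4kD+b^4\xi\,(D/b^4)'\big]P_2 .
$$

The angular averages needed are

$$
\langle P_2\sin^2\theta\rangle=-\tfrac2{15},\qquad \langle P_2\cos^2\theta\rangle=\tfrac2{15},\qquad \langle\sin\theta\cos\theta\,\partial_\theta P_2\rangle=-\tfrac25 .
$$

We integrate the $(D/b^4)'$ term by parts, which also accounts for density jumps, and obtain

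$$
\begin{aligned}
Q=\frac1{60G}\int_0^\infty\!dx\,\Big\{&D\Big[\frac{(b^4\omega^2\xi)'}{b^4}-4k\omega^2\Big]+4r^4w'^2(H-k)\\
&-4c_ab^2sw'(H'+2k\nu')+8K_Be^{4\nu}\Big[s'^2H-\frac{2s^2}{b^2}(2H-k)\Big]\\
&+4c_ae^{4\nu}s^2\Big[\frac{3H}{b^2}+\sigma'(H'+4\nu'H)+\nu'(k'-2H')\Big]\Big\}.
\end{aligned}\tag{23}
$$

The integrand is $O(x^{-2})$, so the integral converges. In the Newtonian limit only the first term survives, and it gives the classical relation $Q=\Omega^2\Lambda M^5$.

### E. The I–C and I–Love–Q Relations

*General equation of state.* Use the post-Newtonian (PN) counting $p/\rho\sim\nu\sim C$ at fixed couplings. Compare an AeST star with the GR star of the same EOS and central pressure.

In (10), $G$ appears only in $b'^2-1=O(C^2)$. It is absent from the equation for $\xi$, and it enters $C$ and (21) only at relative order $C^2$. Consequently $M$, $R$, $\Lambda$ and the profile $D/G$ agree with GR through 1PN order.

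Equations (13) and (14) give $w=(1-\beta)w_{\rm GR}+O(\Omega C^2)$. The function $s$ first affects $w$ at order $\Omega C^3$. Let $\mathcal I(r)=(8\pi/3)\int_0^r\rho r^4dr$, so that $w_{\rm GR}'=-6\Omega\mathcal I/r^4$ at leading order. Substituting in (15) and integrating by parts gives

$$
\frac{I}{I_{\rm GR}}=1+\frac{6\beta}{\mathcal I(R)}\int_0^\infty\frac{\mathcal I(r)^2}{r^4}\,dr+O(C^2).\tag{24}
$$

*For every EOS, the $I$–$C$ and $I$–Love relations coincide with those of GR at Newtonian order and lie strictly above them at 1PN order.* Frame dragging is weaker in AeST, so the fluid carries more angular momentum at a given $\Omega$.

The shift depends little on the density profile:

| Profile | $(I/I_{\rm GR}-1)/\beta C$ |
|---|---|
| Uniform | $8/7\simeq1.14$ |
| $\rho\propto1-r^2/R^2$ | $40/33\simeq1.21$ |
| $n=1$ polytrope | $(2\pi^2-15)/(\pi^2-6)\simeq1.22$ |

*Incompressible stars.* The Appendix carries the solution through 3PN order. With $\zeta=(2\Lambda)^{-1/5}$, the results are

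$$
\begin{aligned}
\frac{I}{MR^2}=\frac25\Big[&1+\frac{6+8\beta}{7}C+\Big(\frac{106}{105}+\frac{554\beta}{315}+\frac{48\beta^2}{35}\Big)C^2\\
&+\Big(\frac{316}{231}+\frac{105713\beta}{40425}+\frac{413276\beta^2}{121275}+\frac{128\beta^3}{77}+\frac{608\tau}{1925}\Big)C^3+O(C^4)\Big],
\end{aligned}\tag{25}
$$

$$
\begin{aligned}
\bar I=\frac{2}{5\zeta^2}\Big[&1+\frac{22+8\beta}{7}\zeta+\Big(\frac{8726}{2205}+\frac{1577\beta}{441}+\frac{48\beta^2}{35}\Big)\zeta^2\\
&+\Big(\frac{79840}{33957}+\frac{3519038\beta}{848925}+\frac{448696\beta^2}{121275}+\frac{128\beta^3}{77}+\frac{608\tau}{1925}\Big)\zeta^3+O(\zeta^4)\Big],
\end{aligned}\tag{26}
$$

$$
\begin{aligned}
\ln\frac{8\zeta\bar Q}{25}={}&-\Big(\frac{18}5+\frac{24\beta}{35}\Big)\zeta+\Big(\frac{4576}{2205}-\frac{356\beta}{225}-\frac{304\beta^2}{1225}\Big)\zeta^2\\
&+\Big(\frac{288844}{202125}-\frac{6156296\beta}{4244625}+\frac{1216\beta^2}{8085}-\frac{52992\beta^3}{471625}-\frac{1104\tau}{1925}\Big)\zeta^3+O(\zeta^4).
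\end{aligned}\tag{27}
$$

Dividing (25) by $C^2$ gives the $\bar I$–$C$ relation. Equations (26) and (27) give the $I$–$Q$ relation parametrically. At $\beta=\tau=0$, Eqs. (25) and (26) reproduce Eqs. (3.11) and (5.2) of Ref. [9] through this order.

The coefficients are exact in the couplings. The remainders are not uniform as $K_B\to0$, since the expansion of (14) also involves $(c_a/K_B)C$.

## IV. Discussion and Conclusions

We have extended the analysis of Ref. [5] to tides and to second order in rotation, and have obtained the I–Love–Q relations of AeST. Two findings bear directly on tests of the theory.

First, the decrease reported in Ref. [5] is dominated by the factor $1-\beta$ in (17). For $K_B=0.1$ and $\lambda_s=10$ we have $\beta=3/22$. At $C=0.2$, the truncated series (25) puts $I$ about 4% above its GR value, while $I_{\rm RS}$ is about 10% below it. At $\Lambda=512$, the truncated series (26) and (27) raise $\bar I$ by about 4% and lower $\bar Q$ by about 4.5%. Using $I_{\rm RS}$ for the physical moment of inertia would give the $I$–Love deviation the wrong sign.

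The published fit is consistent with this explanation. At $C=0.15$, $K_B=0.2$ and $\lambda_s=100$, Table I of Ref. [5] gives $\partial\ln(I_{\rm RS}/MR^2)/\partial K_B\simeq-0.44$. The factor $1-\beta$ contributes $-0.56$, and Eq. (25) contributes $+0.10$.

Second, the two couplings are nearly degenerate. Masses, radii and Love numbers depend only on $\beta$, at any compactness. The same holds for $I$ and $Q$ through 2PN order. A second combination, $\tau$, first appears at 3PN order.

The results also apply to Einstein-aether theory with no shear coupling, $0<c_a<2$ and $c_\omega=2K_B>0$. The expansion coupling is irrelevant because the aether in (3) has zero expansion.

Our analysis concerns equilibria on the aligned branch, and does not address their dynamical stability. The series (25)–(27) are for incompressible matter. For a realistic EOS at high compactness one should use (13), (14), (21) and (23); we have not evaluated the resulting EOS scatter. A comparison with gravitational-wave data will also require the two-body dynamics of AeST.

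## Appendix: Expansion for Incompressible Stars

Let $\rho$ be constant, so that $p=\rho(e^h-1)$. Define

$$
\epsilon=\tfrac{4\pi}3\rho R^2,\qquad y=b/b_s,\qquad v=y^2,\qquad E=b',\qquad b^2\nu'=b_sy^3m(v).
$$

A dot denotes $d/dv$. Each series is truncated after the last order displayed.

**Background.** Equation (10) becomes

$$
E(3m+2v\dot m)=3\epsilon(3e^{3h}-2e^{2h}),\qquad h=\frac12\int_v^1\frac mE\,dv,
$$

$$
E^2=1+G\big[v^2m^2+6\epsilon v(e^{3h}-e^{2h})\big].
$$

The regular solution is a polynomial at each order:

$$
\begin{aligned}
m={}&\epsilon+\epsilon^2\big(\tfrac52-\tfrac32v\big)+\epsilon^3\big[\tfrac{27}4-\tfrac{33}5v+\tfrac{51}{28}v^2-G\big(\tfrac9{10}v-\tfrac37v^2\big)\big]\\
&+\epsilon^4\big[\tfrac{416}{21}-\tfrac{987}{40}v+\tfrac{333}{28}v^2-\tfrac{1081}{504}v^3-G\big(\tfrac{38}{21}+\tfrac{99}{20}v-\tfrac{171}{28}v^2+\tfrac{109}{63}v^3\big)\big],\\
E={}&1+G\epsilon^2\big(\tfrac32v-v^2\big)+G\epsilon^3\big(\tfrac92v-5v^2+\tfrac32v^3\big).
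\end{aligned}
$$

Since $z=m(1)$, Eq. (11) gives

$$
u=\epsilon+\epsilon^2+\tfrac{207-67G}{105}\epsilon^3,\qquad \ln(C/\epsilon)=\beta\big(\tfrac{33}{70}\epsilon^2+\tfrac{401}{315}\epsilon^3\big).\tag{A1}
$$

**Tide.** Equation (19) becomes

$$
2v\dot\eta+\eta\,(3+4v\dot m/m)+(\eta^2-4)/E=0,
$$

with solution

$$
\begin{aligned}
\eta={}&1+\tfrac67\epsilon v+\epsilon^2\big[\tfrac{57}{35}v-\tfrac{19}{147}v^2-G\big(\tfrac9{70}v+\tfrac1{21}v^2\big)\big]\\
&+\epsilon^3\big[\tfrac{297}{70}v-\tfrac{634}{735}v^2+\tfrac{2311}{22638}v^3-G\big(\tfrac{27}{70}v+\tfrac{766}{735}v^2-\tfrac{155}{462}v^3\big)\big].
\end{aligned}
$$

Insert this in (21), using $T=1-\tfrac5{14}Gz^2+O(z^4)$. With $\hat H=H_s/b_s^2$,

$$
\ln(\zeta/\epsilon)=\tfrac87\epsilon+\tfrac{539-229G}{315}\epsilon^2+\big(\tfrac{644494}{169785}-\tfrac{8906}{3465}G\big)\epsilon^3,\tag{A2}
$$

$$
\ln(2\hat H/5)=-\tfrac37\epsilon-\big(\tfrac{967}{1470}-\tfrac{58}{105}G\big)\epsilon^2-\big(\tfrac{11692}{8085}-\tfrac{3749}{2695}G\big)\epsilon^3 .
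$$

**Moment of inertia without twist.** First set $s=0$. Normalize $\omega_s=1$ and write $j=\tfrac{12}5G\epsilon e^uR^3y^5\chi(v)$. Equation (13) becomes

$$
\chi+\tfrac25v\dot\chi=e^{7h}\omega/E,\qquad \dot\omega=\tfrac65G\epsilon\,\chi e^{-4h}/E .
$$

Iteration gives

$$
\begin{aligned}
\chi={}&1+\epsilon\big(\tfrac72-\tfrac65G\big)\big(1-\tfrac57v\big)+\epsilon^2\big[\tfrac{49}4-15v+\tfrac{175}{36}v^2\\
&-G\big(\tfrac{57}{10}-\tfrac{87}{14}v+\tfrac{35}{18}v^2\big)+G^2\big(\tfrac{162}{175}-\tfrac{36}{35}v+\tfrac27v^2\big)\big].
\end{aligned}
$$

This determines $\omega$ through $\epsilon^3$. The $\epsilon^3$ coefficient of $\chi_s=\tfrac52\int_0^1v^{3/2}e^{7h}\omega\,dv/E$ is then

$$
\tfrac{2704}{495}-\tfrac{5201}{990}G+\tfrac{7366}{5775}G^2-\tfrac{7104}{67375}G^3 .
$$

The exterior solution gives

$$
\Omega-\omega_s=6GJ\int_{x_s}^\infty\frac{dx}{r^4}=\frac{2GJ}{R^3}\big(1+\tfrac3{10}\beta\epsilon^2\big).
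$$

Therefore $2\epsilon R^3/(5I)=e^{-u}/\chi_s+\tfrac45G\epsilon(1+\tfrac3{10}\beta\epsilon^2)$, or

$$
\begin{aligned}
\frac{5I}{2\epsilon R^3}={}&1+\tfrac{6+8\beta}7\epsilon+\big(\tfrac{106}{105}+\tfrac{281}{126}\beta+\tfrac{48}{35}\beta^2\big)\epsilon^2\\
&+\big(\tfrac{316}{231}+\tfrac{81362}{17325}\beta+\tfrac{77708}{17325}\beta^2+\tfrac{128}{77}\beta^3\big)\epsilon^3 .
\end{aligned}\tag{A3}
$$

**Quadrupole without twist.** Put $\Xi=\xi/(y\xi_s)$. It satisfies $2v\dot\Xi/\Xi=\eta/E-1$ and $\Xi(1)=1$. Integrating the first term of (23) by parts inside the star gives

$$
\bar Q=\frac{5\hat He^{-4u}}{4\epsilon\chi_s^2}\,(1+\Sigma_1+\Sigma_2+\Sigma_3+\Sigma_4).
$$

With $h=\nu_s-\nu$ continued into the exterior, the four integrals are

$$
\begin{aligned}
\Sigma_1&=\tfrac72\int_0^1v^{5/2}\,\Xi\omega^2e^{7h}m\,\frac{dv}E\\
&=\epsilon+\big(\tfrac{127}{63}-\tfrac8{15}G\big)\epsilon^2+\big(\tfrac{122062}{24255}-\tfrac{1103}{385}G+\tfrac{736}{1925}G^2\big)\epsilon^3,\\
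\Sigma_2&=G\int_0^1v^{7/2}\,\Xi\omega^2e^{7h}m^2\eta\,\frac{dv}E=\tfrac29G\epsilon^2+\big(\tfrac{586}{693}G-\tfrac{16}{165}G^2\big)\epsilon^3,\\
\Sigma_3&=\tfrac{24}{25}G\epsilon\int_0^1v^{7/2}\,\Xi\chi^2e^{-4h}m\big(1+\tfrac12Gvm\eta\big)\frac{dv}E\\
&=\tfrac{16}{75}G\epsilon^2+\big(\tfrac{1536}{1925}G-\tfrac{1208}{9625}G^2\big)\epsilon^3,\\
\Sigma_4&=\tfrac{48}{25}G\epsilon z\chi_s^2\int_1^\infty\frac{H-k}{H_s}\,\frac{e^{-4h}\,dy}{y^4E}=\tfrac{24}{25}G\epsilon^2+\big(\tfrac{24}5G+\tfrac{24}{875}G^2\big)\epsilon^3 .
\end{aligned}
$$

Collecting terms,

$$
\begin{aligned}
\ln\frac{8\epsilon\bar Q}{25}={}&-\big(\tfrac{38}7-\tfrac{24}{35}G\big)\epsilon-\big(\tfrac{14033}{2205}-\tfrac{5653}{1575}G+\tfrac{304}{1225}G^2\big)\epsilon^2\\
&-\big(\tfrac{107948}{8085}-\tfrac{547544}{40425}G+\tfrac{253144}{202125}G^2-\tfrac{52992}{471625}G^3\big)\epsilon^3 .
\end{aligned}\tag{A4}
$$

**Twist.** Only the leading order of $s$ is needed. Set $R=1$ and $j_0=\tfrac{12}5G\epsilon\Omega$. Then $b^2\nu'=\epsilon\min(x^3,1)$ and $w'=-j_0\min(x,x^{-4})$.

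Writing $s=-(c_a/K_B)\epsilon j_0\hat s$, Eq. (14) becomes $\hat s''-2\hat s/x^2=-\min(x^4,x^{-4})$. Its regular, decaying, continuously differentiable solution is

$$
\hat s=\frac{x^2}6-\frac{x^6}{28}\quad(x\le1),\qquad \hat s=\frac8{21x}-\frac1{4x^2}\quad(x\ge1).
$$

The stationary value of $\mathcal F$ changes by $c_a\int b^2\nu'sw'dx$. Since $\int_0^\infty\hat s\min(x^4,x^{-4})\,dx=76/1155$,

$$
\delta\ln I=\tfrac{608}{1925}\tau\epsilon^3 .\tag{A5}
$$

At leading order $Q=\omega_s^2/2$, with $H=\tfrac52x^2$ inside and $H=x^2+\tfrac32x^{-3}$ outside. Twist changes $Q$ in two ways at order $\epsilon^3$.

1. Equation (13) shifts the surface value of $\omega$ by $\delta\omega_s/\Omega=\tfrac{24}5\tau\epsilon^3\int_1^\infty\hat s\,x^{-4}dx=\tfrac{38}{175}\tau\epsilon^3$.
2. The term $-4c_ab^2sw'H'$ in (23) contributes $-\tfrac{724}{1925}\tau\epsilon^3$ to $\delta\ln Q$, because $\int_0^\infty x^2\hat s\min(x,x^{-4})H'dx=905/1848$.

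All other twist contributions are $O(\epsilon^4)$. Including the change in $J^2$,

$$
\delta\ln\bar Q=\big(\tfrac{76}{175}-\tfrac{724}{1925}-\tfrac{1216}{1925}\big)\tau\epsilon^3=-\tfrac{1104}{1925}\tau\epsilon^3 .\tag{A6}
$$

Add (A5) to (A3) and (A6) to (A4). Eliminating $\epsilon$ with (A1) and (A2) gives (25)–(27).
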